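# Divergence of the force expansion for the Poiseuille flow of a gas in a pipe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tij and Santos solved the Bhatnagar–Gross–Krook equation for force-driven Poiseuille flow in a pipe through fourth order in the force. They conjectured that the expansion does not converge. We prove that it diverges and find the exact order of divergence. At every point off the axis, and for every repulsive power-law potential from Maxwell molecules to hard spheres, the $n$th coefficients of the pressure, the flow velocity and the temperature are $O(C^n(3n)!)$. Each of them exceeds $31^{-n}(3n)!$ in modulus for infinitely many $n$. The proof continues the Borel transform of the full nonlinear solution up to a singularity, whose position is fixed by the Navier–Stokes temperature profile at imaginary force.

## 1. Introduction

A gas driven along a duct by a uniform force $g$ is a standard test of the limits of hydrodynamics. For a plane channel, Tij and Santos [1] solved the Bhatnagar–Gross–Krook (BGK) model in the bulk through order $g^5$. Their solution has a central temperature minimum, which was also found in simulations [2] and in an asymptotic analysis with walls [3]. The same authors treated the circular pipe through order $g^4$ [4], and Sabbane, Tij and Santos [5] obtained the low orders for a pipe from the Boltzmann equation for Maxwell molecules. Rongali and Alam [6] carried the BGK channel series for hard spheres to order $g^{10}$ and studied its Padé approximants.

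The computed coefficients grow quickly, which led to the conjecture that these series diverge [1,4]. To our knowledge, the evidence has consisted of finitely many terms. Divergence of gradient expansions is known for BGK states with explicit solutions: uniform shear flow [7], planar Couette flow [8], planar heat flow [9], and a linear isothermal model [10]. Those results do not decide the present question. In planar heat flow, for example, the expansion of the distribution function diverges while the temperature is exactly linear in a suitable coordinate [9]. In the pipe the profiles are unknown, and the nonlinear consistency conditions could in principle cancel the large terms.

We show that no such cancellation occurs. Let the collision frequency be $\nu=pT^{\alpha-1}$, where $\alpha=0$ for Maxwell molecules and $\alpha=\frac12$ for hard spheres. We use the reduced units of Ref. [4], in which $p=T=\nu=1$ and the axial velocity $u$ vanishes on the axis.

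**Theorem.** *Let $0\le\alpha\le\frac12$, and let $\sum_nF^{(n)}(r)g^n$ be the bulk BGK series for any one of $p$, $u$, $T$. For every $r>0$,*

$$
\frac1{31}<t_*^{-3}\le\limsup_{n\to\infty}\left(\frac{|F^{(n)}(r)|}{(3n)!}\right)^{1/n}\le C_\alpha<\infty. \tag{1}
$$

*The constant $C_\alpha$ and the number $t_*$, defined in Eq. (6), depend only on $\alpha$.*

Thus all three series have zero radius of convergence, and their Gevrey order is exactly three. The proof uses weights given by the distance to a boundary, following Nagumo and Walter [11], and exponentially weighted convolution norms, following Costin and Tanveer [12]. These two devices are also combined in Ref. [13].

Section 2 establishes the property of the Navier–Stokes (NS) profile that causes the divergence. Section 3 defines the kinetic series to all orders. The theorem is proved in Sec. 4 and discussed in Sec. 5, and Sec. 6 concludes.

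## 2. Hydrodynamic description

### 2.1. Imaginary force

Let $\mathbf r\in\mathbb R^2$ be the transverse position, and set

$$
g=ih^3,\qquad x=h^{3/2}\mathbf r. \tag{2}
$$

The factor $i$ does not affect the moduli in Eq. (1). The BGK viscosity is $T^{1-\alpha}$ and the conductivity is $\frac52T^{1-\alpha}$. The NS fields $U_0=(1,u_0,T_0)$ therefore obey

$$
\nabla\cdot(\nu_0^{-1}\nabla u_0)=-\frac{i}{T_0},\qquad
\nabla\cdot(\nu_0^{-1}\nabla T_0)=-\frac{2}{5\nu_0}(\nabla u_0)^2, \tag{3}
$$

where $\nu_0=T_0^{\alpha-1}$ and $\nabla=\partial/\partial x$. The subscript 0 will always refer to this solution.

We call a function of $x\in\mathbb C^2$ *radial* if it is invariant under real orthogonal transformations. On radial holomorphic functions, the inverse Laplacian that vanishes at the origin is given by

$$
\Delta^{-1}Y=(x\cdot x)\int_0^1\lambda|\ln\lambda|\,Y(\lambda x)\,d\lambda,\qquad
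\nabla\Delta^{-1}Y=x\int_0^1\lambda Y(\lambda x)\,d\lambda. \tag{4}
$$

With $\Delta u_0$ and $\Delta T_0$ as unknowns, Eq. (3) is a contraction on a small complex ball. Hence $U_0$ is analytic at the axis.

For real $x$, put $R=|x|$, $s(x)=\int_0^R\nu_0\,dR$ and $du_0/ds=-iS$. Denoting derivatives by subscripts, we get the real system

$$
R_s=T_0^{1-\alpha},\qquad (RS)_s=RT_0^{-\alpha},\qquad (RT_{0,s})_s=\tfrac25RS^2. \tag{5}
$$

Both $R$ and $T_0$ increase, so $0\le S\le s$ and $0\le T_{0,s}\le s^3$. The solution is therefore global, and $\nu_0\le1$. Near the axis, $T_0=1+s^4/160+O(s^8)$.

### 2.2. A maximum of $s/\sqrt{T_0}$

Write $c=\sqrt{T_0}$.

**Lemma 1.** *The function $\zeta(s)=s/c(s)$ has a first critical point $s_*$, which is a nondegenerate maximum. Moreover, $c_{ss}>0$ on $(0,s_*]$, and $\zeta_*=\zeta(s_*)$ satisfies $\zeta_*^4<80$.*

In particular, $c_s(s_*)=1/\zeta_*$. We define

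$$
t_*=\tfrac32\zeta_*^{2/3},\qquad\text{so that}\qquad t_*^3<\tfrac{27}{8}\sqrt{80}<31. \tag{6}
$$

*Proof.* The notation introduced here is local to this proof, and a prime means $s\,d/ds$. Define

$$
\theta=\frac{T_0'}{T_0},\qquad \beta=\frac{R'}R=1+B,\qquad
2-G=\frac{(RS)'}{RS},\qquad 4-X=\frac{(RT_{0,s})'}{RT_{0,s}}.
$$

All four quotients are positive. Put $B=(1-\alpha)\phi$, $Z=B+X$ and $\gamma=\phi'/\phi$. Equation (5) gives

$$
\begin{aligned}
\theta'&=\theta(4-\theta-Z),& \phi'&=\beta(\theta-\phi),\\
G'&=(2-G)(\alpha\theta-B-G),\quad& X'&=(4-X)(2G+B-X).
\end{aligned}
$$

As $s\to0$ we have $\theta\sim s^4/40$, and

$$
\theta/\phi\to5,\qquad \gamma\to4,\qquad G/\phi\to2\alpha-\tfrac13,\qquad X/\phi\to\tfrac32\alpha+\tfrac16.
$$

Let $\mu_1=2\alpha-\frac5{16}$, $\mu_2=2\alpha+\frac14$ and $\gamma_0=\frac72-(\frac32+\alpha)\phi$. For small $s>0$,

$$
B+G>0,\quad Z>0,\quad \gamma_0<\gamma<\tfrac{22}5,\quad G<\mu_1\phi,\quad X<\mu_2\phi. \tag{7}
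$$

We claim that these inequalities persist while $\phi<1$. At a first point of equality they would all hold weakly, so that $\phi'>0$ and $B'>0$. We exclude each equality by the sign of a derivative.

(i) If $B+G=0$, then $(B+G)'=B'+(2-G)\alpha\theta>0$. If $Z=0$, then $Z'=B'+2(4-X)(B+G)>0$.

(ii) If $\gamma=\frac{22}5$, then

$$
\gamma'/\gamma=(1-\alpha)(\theta-\phi)+(1+\beta/\gamma)(4-\gamma-\theta-Z)<0.
$$

(iii) If $G=\mu_1\phi$, then, since $\gamma<\frac{22}5$,

$$
\frac{dG}{d\phi}=(2-G)\left(\frac\alpha\beta-\frac{11}{16\gamma}\right)<(2-\mu_1\phi)\frac{\mu_1}2\le\mu_1.
$$

(iv) If $X=\mu_2\phi$, then $2G+B\le\frac32X$ and $4-X<2\gamma_0$. Hence $dX/d\phi\le\mu_2(4-X)/(2\gamma)<\mu_2$.

(v) The inequality $\gamma>\gamma_0$ is equivalent to $\theta>\phi N/\beta$, where $N=\frac92-(\frac12+2\alpha)\phi$. At equality, the bound $Z\le(\frac54+\alpha)\phi$ gives

$$
\begin{aligned}
\beta^2\gamma_0\frac{d}{d\phi}\left(\theta-\frac{\phi N}\beta\right)
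&\ge N\left\{\left[4-(\tfrac54+\alpha)\phi\right]\beta-\phi N\right\}-\gamma_0\left[N-(\tfrac12+2\alpha)\phi\beta\right]\\
&=\tfrac94(1-\phi)^3+(\tfrac{57}8-12\alpha)\phi(1-\phi)^2\\
&\quad+\tfrac72(2-\alpha)(\tfrac34-\alpha)\phi^2(1-\phi)>0.
\end{aligned}
$$

This proves the claim. Since $\gamma\ge\frac32$, the function $\phi$ reaches 1 at a finite $s$, and there $\theta\ge N/\beta=2$. Let $s_*$ be the first point where $\theta=2$. On $(0,s_*]$ we have $Z\le\frac74\phi\le\frac74$, and $\theta\ge2\phi$ because $N\ge2\beta$. Consequently,

$$
(\ln\zeta)'=1-\frac\theta2,\qquad \theta'(s_*)=2(2-Z)>0,\qquad
\frac{s^2c_{ss}}c=\frac\theta2\left(3-Z-\frac\theta2\right)>0.
$$

Finally, $[\ln(\zeta^4/\theta)]'=Z-\theta<0$ and $\zeta^4/\theta\to40$ as $s\to0$. Thus $\zeta_*^4<80$. ∎

## 3. Kinetic theory description. The perturbation series

With $U=(p,u,T)$ and $v=(v_\perp,v_z)$, the steady BGK problem is

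$$
(1+\mathcal A)f=M,\qquad \int\psi\,(f-M)\,dv=0,\qquad \psi=(1,v_z,v^2), \tag{8}
$$

where

$$
\mathcal A=\frac1\nu\left(v_\perp\cdot\nabla_{\mathbf r}+g\,\partial_{v_z}\right),\qquad
M=\frac{p/T}{(2\pi T)^{3/2}}\exp\left[-\frac{v_\perp^2+(v_z-u)^2}{2T}\right].
$$

The bulk solution of Ref. [4] is the formal series $U=(1,0,1)+\sum_{n\ge1}U^{(n)}g^n$ whose coefficients are polynomials in $r^2$ vanishing at $r=0$, together with $f=\sum_j(-\mathcal A)^jM$. Its first nonzero terms are

$$
u^{(1)}=-\frac{r^2}4,\qquad p^{(2)}=\frac{3r^2}{10},\qquad T^{(2)}=\frac{7r^2}{50}-\frac{r^4}{160}.
$$

This recursion determines every order uniquely, with $\deg U^{(n)}\le2n$. Indeed, at order $g^n$ the conditions in Eq. (8) prescribe $(E_1+E_2\Delta_{\mathbf r}+\cdots)\Delta_{\mathbf r}U^{(n)}$ in terms of lower orders, where

$$
E_1U=(p,\ u,\ 5p+5T),\qquad E_2U=(3p+3T,\ 3u,\ 21p+42T). \tag{9}
$$

The prescribed polynomial is radial. Its degree is at most $2n-2$, because each term contains a derivative or an explicit factor $g$. Since $E_1$ is invertible, $E_1+E_2\Delta_{\mathbf r}+\cdots$ is invertible on polynomials and preserves their degree. Equation (4) then gives $U^{(n)}$. The transverse mass flux is radial, regular and divergence free, so it vanishes.

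By the degree bound, the substitution (2) turns the series into $U=\sum_jU_j(x)h^{3j}$, where each $U_j$ is at first a formal power series in $x$. It solves

$$
\mathcal E(U)\equiv h^{-3}\sum_{j\ge1}\int\psi\,(-\mathcal A)^jM\,dv=0. \tag{10}
$$

By parity in $v_\perp$, $\mathcal E$ is a series in $h^3$ of nonlinear differential operators. Its leading term is

$$
\mathcal N(U)=\frac1\nu\nabla\cdot\frac1\nu\nabla\big(p,\ pu,\ 5pT+pu^2\big)+\frac{ip}{\nu T}(0,\ 1,\ 2u).
$$

The equation $\mathcal N(U_0)=0$ gives $p_0=1$ and Eq. (3).

Let $\mathcal L$ be the linearization of $\mathcal N$ at $U_0$. Its principal part is an invertible triangular matrix times $\Delta$, and that matrix equals $E_1$ at $x=0$. For radial $W$ with $W(0)=0$, Eq. (4) turns $\mathcal LW=Y$ into a Volterra equation for $\Delta W$ along rays. This equation has a unique solution, formal or holomorphic, and Gronwall's inequality gives

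$$
|\Delta W(x)|\lesssim\sup_{0\le\lambda\le1}|Y(\lambda x)|. \tag{11}
$$

Here $\lesssim$ means inequality up to a constant factor. It follows that all the $U_j$ are holomorphic in one complex neighborhood of the disc $s(x)\le2s_*$. It also follows that $U$ is the only radial solution of Eq. (10) of the form $U_0+O(h^3)$ with the given values on the axis.

## 4. Large-order behavior of the kinetic solution

For a series $Y=\sum Y_nh^n$, write $\widehat Y(t)=\sum Y_nt^n/n!$ for its Borel transform. Multiplication by $h$ becomes integration from 0. Division by $h$, when $Y_0=0$, becomes differentiation.

### 4.1. Integral form of the consistency conditions

We use the identity

$$
f=\sum_{j=0}^5(-\mathcal A)^jM+(1+\mathcal A)^{-1}(PM),\qquad P=\mathcal A^6M/M.
$$

With $w=h^{1/2}v_\perp$ we have $\mathcal A=\nu^{-1}(h\,w\cdot\nabla+ih^3\partial_{v_z})$. Invert $1+\mathcal A$ along the characteristics $y=x-\vartheta w$, and let $\bar\nu$ be the mean of $\nu$ on the segment $[x,y]$. The last term of $f$ then contributes to $\mathcal E$ the quantity

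$$
\frac{h^{-6}}{2\pi}\int d^2w\int_0^\infty d\vartheta\ \frac{\nu p}{T^2}(y)\,Q\,e^{-\Phi/h},\qquad
\Phi=\frac{w^2}{2T(y)}+\vartheta\bar\nu. \tag{12}
$$

Here $Q$ is the average of $h\psi P$ over the Gaussian distribution of $v_z$ at $y$, with $\psi$ evaluated at axial velocity $v_z+ih^2\vartheta$.

Equation (12) is an identity of formal series. Truncate $U$ at any order, take $x$ real, and expand the integral about $w=\vartheta=0$ by Laplace's method as $h\to0^+$. Repeated integration by parts along the characteristic identifies this expansion with the terms $j\ge6$ of Eq. (10). In particular, analytic changes of the integration variables near the origin are legitimate.

For a real unit vector $e$, define $\ell(x,e,\zeta)$ near $\zeta=0$ by

$$
\sigma\equiv\int_0^\ell\nu_0(x-\ell'e)\,d\ell'=\zeta\,c(y),\qquad y=x-\ell e. \tag{13}
$$

Substitute $w=c(y)k$, $k=\sqrt{2a}\,e$ and $b=\vartheta\bar\nu_0$. Then Eq. (13) holds with $\ell=\vartheta|w|$ and $\zeta=b\sqrt{2a}$. The measure becomes $d^2w\,d\vartheta=c(y)\ell_\zeta\,da\,db\,de$, where $\ell_\zeta=\partial\ell/\partial\zeta$. Therefore

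$$
\mathcal E(U)=\mathcal N(U)+h^3\mathcal Q(U,h)+h^{-6}\mathcal I[A(U)], \tag{14}
$$

with

$$
\mathcal I[A]=\int_0^\infty\!\!\int_0^\infty e^{-(a+b)/h}\langle\ell_\zeta A\rangle\,da\,db,
$$

$$
A(U)=\frac{c\nu p}{T^2}(y)\,Q\,\exp\left\{-\frac ah\left(\frac{T_0(y)}{T(y)}-1\right)-\frac bh\left(\frac{\bar\nu}{\bar\nu_0}-1\right)\right\}. \tag{15}
$$

The brackets denote the mean over $e$. This mean is even in $\sqrt{2a}$, so it has no branch point at $a=0$. The local term $\mathcal Q$ is polynomial in $h$ and contains derivatives of $U$ of order at most four.

Give weight 1 to $h$, $\vartheta$ and $b$, and weight $\frac12$ to $w$ and $k$. Each application of $\mathcal A$ raises the weight by at least $\frac32$ and produces no negative power of $h$. Also, $h\psi$ has weight at least 1. Hence $Q$ is a finite sum of monomials in $(h,k,b)$ of weight at least 10. Their coefficients are holomorphic functions of $y$, $\bar\nu_0$, and the derivatives of $U$ at $y$ through order six.

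Comparison of Taylor coefficients gives

$$
\widehat{\mathcal I[A]}(x,t)=\iint_{a+b<t}\left\langle\ell_\zeta\,\widehat A(t-a-b)\right\rangle da\,db. \tag{16}
$$

For complex $t$ we parametrize this triangle by $a=a't$ and $b=b't$, with $a',b'\ge0$ and $\kappa=a'+b'\le1$. For nonnegative $a$ and $b$,

$$
a+b\ge\tfrac32\zeta^{2/3},\qquad\text{with equality when } b=2a. \tag{17}
$$

### 4.2. Geometry of the free flights

Choose $s_1\in(s_*,\frac65s_*)$ so that, on $[0,s_1]$, both $c$ and $c_s$ are at most $\frac65$ of their values at $s_*$. Call a real pair $(x,\zeta)$ *admissible* if

$$
s(x)/s_1+\xi^{2/3}<1,\qquad \xi=|\zeta|/\zeta_*,
$$

and put $\varrho=\zeta_*-|\zeta|$.

**Lemma 2.** *The solution of Eq. (13) extends to all admissible pairs, and $|\sigma|\le s_*\xi^{2/3}$. It continues holomorphically to a complex ball of radius $\epsilon\varrho$ about each such pair, with $\epsilon>0$ fixed. On this ball,*

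$$
|\ell_\zeta|\lesssim\varrho^{-1/2},\qquad |\nabla_x\ell|\lesssim|\zeta|\varrho^{-1/2}. \tag{18}
$$

*Proof.* By symmetry, take $\zeta\ge0$. Since $|\nabla s|=\nu_0$, we have $s(y)\le s(x)+\sigma$. The derivative of $\sigma-\zeta c(y)$ with respect to $\ell$ is at least $\nu_0(y)\mu$, where $\mu=1-\zeta c_s(s(y))$. We follow the root from $\zeta=0$.

Suppose first that $\xi\le\frac12$. As long as $s(y)\le s_1$, we have $\sigma\le\frac65s_*\xi\le s_*\xi^{2/3}$. Thus $s(y)$ stays below $s_1$, and $\mu\ge\frac25$.

Suppose next that $\xi>\frac12$. Then $1-\xi^{2/3}\le\frac34(1-\xi)$, so $s(x)<\frac9{10}s_*(1-\xi)$. As long as $s(y)\le s_*$, we have $\sigma\le s_*\xi$. Thus $s(y)$ stays below $s_*$, and $\mu\ge1-\xi$. The function $H(s)=s-\zeta c(s)$ is concave on $[0,s_*]$ by Lemma 1, and $H(s(y))\le s(x)$. Hence

$$
\tfrac1{10}s_*(1-\xi)\le H(s_*)-H(s(y))\le\mu\,[s_*-s(y)].
$$

Lemma 1 also gives $\mu\ge\zeta_*[c_s(s_*)-c_s(s(y))]\gtrsim s_*-s(y)$.

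In both cases, therefore, the root exists and $\mu\gtrsim\varrho^{1/2}$. The second derivatives of $\sigma-\zeta c$ are bounded. On a circle of radius $\epsilon_1\varrho^{1/2}$ about the real root, with $\epsilon_1$ small, we thus have $|\sigma-\zeta c|\gtrsim\epsilon_1\varrho$. For $\epsilon\ll\epsilon_1$, Rouché's theorem gives a unique root inside that circle. Implicit differentiation, with $|\ell|\lesssim|\zeta|$, gives Eq. (18).

If two balls overlap, their centers are joined by an admissible path of length $O(\epsilon\varrho)$, obtained by moving $x$ at the smaller value of $|\zeta|$. The two roots then differ by $O(\epsilon\varrho^{1/2})$, so they coincide by uniqueness. ∎

Now put $d_*=t_*-|t|$ and $\iota=|\operatorname{Im}x|+\big|t-|t|\big|$. For large constants $\Gamma$ and $K$, define

$$
d(x,t)=d_*-\frac{t_*}{s_1}s(\operatorname{Re}x)-\Gamma e^{K|t|}\iota,\qquad
\mathcal D=\{d>0\}\subset\mathbb C^2\times\mathbb C.
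$$

This bounded open set contains $\{0\}\times[0,t_*)$. The function $d$ is locally Lipschitz and $d\le d_*$. On $\mathcal D$, for $0\le\lambda\le1$,

$$
d(x,\lambda t)-d(x,t)\ge(1-\lambda)|t|,\qquad
d(\lambda x,t)-d(x,t)\gtrsim(1-\lambda)|x|. \tag{19}
$$

The next lemma shows that Eq. (16) only involves points deeper inside $\mathcal D$.

**Lemma 3.** *Let $2\eta=1-s_*/s_1$, and let $\Gamma$ and $K$ be large enough. For $(x,t)\in\mathcal D$ and $\tau=|a+b|=\kappa|t|$, the flight in Eq. (16) is well defined. For every $y'\in[x,y]$,*

$$
d(y',t-a-b)\ge d(x,t)+\eta\tau,\qquad |\ell_\zeta|\lesssim(t_*-\tau)^{-1/2}. \tag{20}
$$

*Proof.* The constants $C$ below do not depend on $\Gamma$ or $K$. Compare with the real pair $(\operatorname{Re}x,\zeta_r)$, where $\zeta_r=b'\sqrt{2a'}\,|t|^{3/2}$, and call its flight length $\ell_r$. Equation (17) gives $\xi^{2/3}\le\tau/t_*$. This pair is therefore admissible, and $\varrho\gtrsim t_*-\tau\ge d_*$. Moreover,

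$$
|\zeta-\zeta_r|\le C\kappa|t|^{1/2}\big|t-|t|\big|,\qquad \Gamma e^{K|t|}\iota\le d_*.
$$

For large $\Gamma$, the point $(x,\zeta)$ lies within half the radius of the ball in Lemma 2. This proves the bound on $\ell_\zeta$ and gives

$$
|\ell-\ell_r|\le C\varrho^{-1/2}\left(\tau|\operatorname{Im}x|+\kappa|t|^{1/2}\big|t-|t|\big|\right). \tag{21}
$$

For the real flight, $(t_*/s_1)\sigma\le(1-2\eta)\tau$. Taking $\Gamma\ge t_*/s_1$, we obtain

$$
d(y',t-a-b)-d(x,t)\ge2\eta\tau+\Gamma e^{K|t|}\left[\iota-e^{-K\tau}\left(\iota-\kappa\big|t-|t|\big|+2|\ell-\ell_r|\right)\right].
$$

If $\tau\le t_*/2$, then $\varrho$ is bounded below. Equation (21) and the inequality $C|t|^{1/2}\le1+C^2|t|$ give $2|\ell-\ell_r|\le\kappa\big|t-|t|\big|+C\tau\iota$. The square bracket is then nonnegative for $K\ge C$.

If $\tau>t_*/2$, Eq. (21) gives $\Gamma e^{K|t|}|\ell-\ell_r|\le C$. The last term is then at least $-Ce^{-Kt_*/2}$, which exceeds $-\eta\tau$ for large $K$. ∎

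We fix $\Gamma$ and $K$, with $\Gamma$ so large that each $U_j$ is holomorphic near the closure of $\mathcal D$.

### 4.3. Continuation of the Borel transform

Let $\bar U=\sum_{j\le5}U_jh^{3j}$, so that $\mathcal E(\bar U)=O(h^{18})$. For $\Lambda\ge1$, put

$$
\omega(|t|)=e^{\Lambda|t|}d_*^{-12},\qquad \delta=\min(d,\Lambda^{-1}),\qquad
\|W\|=\sup_{\mathcal D}\frac{d^9|\widehat W|}{\omega}.
$$

We work in the Banach space of radial series that vanish at $x=0$ and have a holomorphic Borel transform of finite norm. Implied constants in this subsection do not depend on $\Lambda$.

**Lemma 4.** *For large $\Lambda$, the series $h^{-18}(U-\bar U)$ belongs to this space.*

*Proof.* Define $\mathcal F$ by

$$
\mathcal E(\bar U+h^{18}W)=\mathcal E(\bar U)+h^{18}\,[\mathcal LW+\mathcal F(W)]. \tag{22}
$$

We solve $W=-\mathcal L^{-1}[h^{-18}\mathcal E(\bar U)+\mathcal F(W)]$ by contraction.

*Linear operations.* Suppose that $|\widehat Y|\lesssim\omega d^{-n}\delta^m$, with $m\ge0$. By Cauchy's estimates, a spatial derivative costs a factor $d^{-1}$, and division by $h$ costs $\delta^{-1}$. By Eq. (19), multiplication by $h$ gains a factor $\delta$ if $n-m>1$. Equations (4), (11) and (19), with $\lambda|\ln\lambda|\le1-\lambda$, show that

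$$
|\widehat Y|\le\omega d^{-11}\quad\Longrightarrow\quad\|\mathcal L^{-1}Y\|\lesssim1. \tag{23}
$$

*Products.* If $\tau+\tau'<t_*$, one of the two is below $t_*/2$. Hence

$$
\omega(\tau)\,\omega(\tau')\lesssim\omega(\tau+\tau'). \tag{24}
$$

The Borel transform of a product is $\widehat{ZY}=Z_0\widehat Y+(\partial_t\widehat Z)*\widehat Y$, where $*$ is convolution along $[0,t]$. On any such segment, $|Z_0|+C\sup|\partial_t\widehat Z|/\omega$ is therefore a Banach algebra norm, for a suitable fixed $C$. Call $Z$ a *multiplier* if this norm is uniformly bounded. Multipliers preserve bounds of the form $\omega d^{-n}$.

Let $W$ range over a fixed ball, and put $\widetilde U=\bar U+h^{18}W$. For a spatial derivative $\partial^q$ of order $q\le6$, we have $|\partial^q\widehat W|\lesssim\omega d^{-15}$. Thus

$$
\left|\widehat{h^{16}\partial^qW}\right|\lesssim\omega\int_0^{|t|}\frac{\tau^{15}e^{-\Lambda\tau}}{(d+\tau)^{15}}\,d\tau\le\frac\omega\Lambda.
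$$

It follows that $h^{-1}\partial^q(\widetilde U-U_0)$ has algebra norm $O(1/\Lambda)$. For large $\Lambda$, expansion in power series shows that the holomorphic functions of $\widetilde U$ and its derivatives in Eq. (14) are multipliers. By Lemma 3, this includes the functions evaluated along a flight and the exponential in Eq. (15).

*The residual.* The amplitude $A(\bar U)$ is bounded and holomorphic in $h$ near 0, so its Borel transform is entire in $t$. After the substitution $a=a't$, $b=b't$, Lemma 2 shows that the integrand of Eq. (16) is holomorphic and $O(\varrho^{-1/2})$ on a disc about $t$ of radius proportional to $\varrho$. The maximum of $b'\sqrt{2a'}$ on the triangle is at $(\frac13,\frac23)$, and

$$
\varrho\gtrsim d_*+(1-\kappa)+(a'-\tfrac13)^2.
$$

For $n\ge2$, Cauchy's estimate yields

$$
\left|\partial_t^n\widehat{\mathcal I[A(\bar U)]}\right|\lesssim\iint\varrho^{-n-1/2}\,da'\,db'\lesssim d_*^{1-n}. \tag{25}
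$$

The local terms of $\mathcal E(\bar U)$ are convergent series in $h$. Taking $n=24$, we find that the Borel transform of $h^{-18}\mathcal E(\bar U)$ is $O(d_*^{-23})$, and hence $O(\omega d^{-11})$.

*The nonlinear term.* Let $Y=W-W'$, where $W$ and $W'$ lie in the ball. By the mean value formula, $\mathcal F(W)-\mathcal F(W')$ is an average of finite sums of terms of three kinds:

$$
hZ\,\partial^qY\ \ (q\le2),\qquad h^3Z\,\partial^qY\ \ (q\le4),\qquad
h^{j-6}\mathcal I[\Pi Z\,\partial^qY(y')]\ \ (q\le6). \tag{26}
$$

They come from the three terms of Eq. (14), in that order. Here $Z$ is a multiplier, $y'\in[x,y]$, $-1\le j\le10$, and $\Pi$ is a monomial in $(k,b)$ of weight at least $10-j$. Variation of the exponential produces a factor $a/h$ or $b/h$, which preserves the total weight and accounts for $j=-1$. Powers of $h$ above the tenth are absorbed in $Z$.

For the third kind, Eqs. (16), (20) and (24) bound the Borel transform of $\mathcal I[\cdots]$ by a constant times

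$$
\|Y\|\,\omega\int_0^{|t|}\frac{\tau^{11-j}e^{-\Lambda\tau}}{(d+\eta\tau)^{15}}\,d\tau
\lesssim\|Y\|\,\omega\,d^{-15}\delta^{12-j}.
$$

The transforms of the three kinds in Eq. (26) are therefore bounded by constant multiples of

$$
\|Y\|\,\omega d^{-11}\delta,\qquad \|Y\|\,\omega d^{-13}\delta^3,\qquad \|Y\|\,\omega d^{-15}\delta^6. \tag{27}
$$

Each is at most $\|Y\|\,\omega d^{-11}\delta$, and $\delta\le1/\Lambda$. By Eq. (23), $\mathcal L^{-1}\mathcal F$ has Lipschitz constant $O(1/\Lambda)$ on the ball.

Since $\mathcal F(0)=0$ and the residual is bounded uniformly in $\Lambda$, we can choose first the ball and then $\Lambda$ to obtain a contraction. The Taylor series of its fixed point gives a formal solution of Eq. (10). By uniqueness, that solution is $U$. ∎

### 4.4. The singularity on the axis

Fix $\Lambda$. In this subsection all quantities are evaluated at $x=0$ and real $t\in[0,t_*)$, where $d=t_*-t$. Let $O_q$ denote a series whose Borel transform is $O(d^{-q})$. Then $hO_q=O_{q-1}$ for $q>1$, and $h^{q+1}O_q$ has a bounded transform.

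Put $V=U-\bar U=(V_p,V_u,V_T)$ and $\Sigma=h^{-6}\mathcal I[A(\bar U)]$. Lemma 4 and Eq. (27) give

$$
\Delta^mV=O_{3+2m},\qquad h^{18}\Delta^m\mathcal F=O_{4+2m}.
$$

On the axis, $U$ has fixed values and its odd derivatives vanish. Hence the contribution of $\mathcal N$ to $\mathcal F$ is zero there. The contribution of $\mathcal Q$ is $h^3E_2\Delta^2W$, apart from terms with at most two derivatives of $W$ or with another factor $h^3$. Those terms and the terms of the third kind contribute $O_3$ to $h^{18}\mathcal F$. Equation (22) and its Laplacian therefore give

$$
E_1\Delta V+h^3E_2\Delta^2V=-\Sigma+O_3,\qquad E_1\Delta^2V=-\Delta\Sigma+O_6. \tag{28}
$$

The first two components of $h\psi$ contain a factor $h$, so we can write $A(\bar U)=(hA_1,hA_2,A_3)$. The estimate (25) applies to $A_1$ and $A_2$, and gives $\Delta\Sigma_1,\Delta\Sigma_2=O_6$. Inserting Eq. (9) into Eq. (28), we obtain

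$$
\Delta^2V_p=O_6,\qquad \Delta^2V_u=O_6,\qquad 5\Delta^2V_T=-\Delta\Sigma_3+O_6, \tag{29}
$$

and then

$$
\begin{aligned}
\Delta V_p&=-\Sigma_1+\tfrac35h^3\Delta\Sigma_3+O_3,\\
\Delta V_u&=-\Sigma_2+O_3,\\
5(\Delta V_T+\Delta V_p)&=-\Sigma_3+O_4.
\end{aligned} \tag{30}
$$

It remains to evaluate the right sides. For $x=0$, Eq. (13) reduces to $\zeta=s(y)/c(y)$. By Lemma 1, $\ell_\zeta$ is positive and comparable to $(\zeta_*-\zeta)^{-1/2}$. On the line $a+b=t$, the gap $\zeta_*-\zeta$ is comparable to $d+(a-t/3)^2$. Consequently,

$$
L(t)\equiv\int_0^t\ell_\zeta\big|_{b=t-a}\,da\longrightarrow+\infty\qquad(t\uparrow t_*).
$$

The measure $\ell_\zeta\,da/L$ concentrates at the point $a=t_*/3$, $b=2t_*/3$, where $s(y)=s_*$. We mark by a star the value at this point with $h=0$.

Let $A$ be any amplitude that is continuous in the flight variables and holomorphic in $h$. Differentiating Eq. (16), and using the integrability of $\ell_\zeta$ on the triangle, we get

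$$
\widehat{h^{-1}\mathcal I[A]}=[A^*+o(1)]\,L(t). \tag{31}
$$

At $h=0$ we have $P=[w^2\,w\cdot\nabla T_0/(2\nu_0T_0^2)]^6$, evaluated at $y$. Thus

$$
A_1^*>0,\qquad A_2^*=u_*A_1^*,\qquad A_3^*=w_*^2A_1^*,
$$

where $u_*=-i\int_0^{s_*}S\,ds\ne0$ and $w_*^2=\frac23t_*T_0(s_*)>0$.

To find $\Delta\Sigma_3$, differentiate Eq. (12) before changing variables. Let $\Phi_0$ be the phase $\Phi$ evaluated at $U_0$. The result is

$$
h^3\Delta\Sigma_3=h^{-5}\mathcal I[A_4],\qquad A_4=(\nabla\Phi_0)^2A_3+O(h).
$$

On the axis, $\nabla\Phi_0$ is parallel to $w$, and

$$
w\cdot\nabla\Phi_0=1-\partial_\vartheta\Phi_0,\qquad
\partial_\vartheta\Phi_0=\nu_0(y)\left[1-(2a)^{3/2}c_s\right].
$$

At the starred point, $(2a)^{3/2}=\zeta_*=1/c_s$. Hence $(\nabla\Phi_0)^2=w_*^{-2}$ there, and $A_4^*=A_1^*$.

Equations (30) and (31) now give, as $t\uparrow t_*$,

$$
\widehat{h^4\Delta V_p}\sim-\tfrac25A_1^*L,\qquad
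\widehat{h^4\Delta V_u}\sim-u_*A_1^*L,\qquad
\widehat{h^5\Delta V_T}\sim-\tfrac15w_*^2A_1^*L. \tag{32}
$$

All three transforms are unbounded.

### 4.5. Profiles at a fixed radius

Write $W=h^{-18}V=\sum_{m\ge1}W_m(h)(x\cdot x)^m$. Undoing the scaling (2), we have

$$
\sum_nU^{(n)}(r)\,i^nh^{3n}=\bar U(h^{3/2}\mathbf r,h)+\sum_{m\ge1}r^{2m}h^{18+3m}W_m. \tag{33}
$$

The first term on the right converges for small $h$, so its Borel transform is entire.

The domain $\mathcal D_0=\{t:d(0,t)>0\}$ contains $[0,t_*)$ and a disc of some radius $\rho_0>0$ about the origin. On $\mathcal D_0$, Lemma 4 and Cauchy's estimate give $|\widehat W_m|\le C^md^{-21-2m}$.

Take the component $F$ of Eq. (33) and multiply it by $h^l$, with $l=1$ for $p$ and $u$, and $l=2$ for $T$. The Borel transform of the $m$th term is the corresponding component of

$$
r^{2m}\int_0^t\frac{(t-t')^{17+3m+l}}{(17+3m+l)!}\,\widehat W_m(t')\,dt'.
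$$

By Eq. (19), $|t-t'|\le d(0,t')$. For $m\ge4-l$, this term is therefore bounded on $\mathcal D_0$ by $(Cr^2)^m/(3m)!$, and the sum of these terms is bounded and holomorphic. For $p$ and $u$, the term $m=2$ is bounded on $[0,t_*)$ by Eq. (29). The term $m=1$ is $r^2/4$ times one of the functions in Eq. (32).

It follows that

$$
\sum_n\frac{i^nF^{(n)}(r)}{(3n+l)!}\,t^{3n+l}
$$

extends holomorphically to $\mathcal D_0$ and, for $r>0$, is unbounded as $t\uparrow t_*$. Its radius of convergence lies between $\rho_0$ and $t_*$. The Cauchy–Hadamard formula and Eq. (6) give Eq. (1), with $C_\alpha=\rho_0^{-3}$. This proves the theorem. ∎

## 5. Discussion

The exponent three has a kinetic origin. In Eq. (15) and the integral preceding it, $a/h$ measures the rarity of a fast molecule, and $b/h$ measures the rarity of a long flight without collisions. By Eq. (17), the most favorable speed gives the weight $\exp(-3\zeta^{2/3}/2h)$, with $|h|=|g|^{1/3}$.

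At imaginary force the temperature rises away from the axis, so a more distant layer emits faster molecules. The effects of distance and temperature balance at $s_*$. Molecules from that layer produce the singularity (32), and the nonlinear corrections cannot remove it.

The growth is much faster than the $n!$ found for the linear model in Ref. [10]. Even after division of its coefficients by $(n!)^\beta$, with any $\beta<3$, each profile series still has zero radius of convergence. In particular, ordinary Borel summation in $g$ does not apply. The upper bound in Eq. (1) shows, however, that for weak forces the terms become as small as $\exp(-\mathrm{const}\,|g|^{-1/3})$ at an order proportional to $|g|^{-1/3}$.

## 6. Conclusions

The bulk BGK series for the pressure, flow velocity and temperature in a pipe diverge at every point off the axis and for every nonzero force. This establishes the divergence conjectured in Ref. [4] for the whole range from Maxwell molecules to hard spheres. The Gevrey order is exactly three throughout that range, and the NS profile at imaginary force supplies an explicit lower bound on the growth constant.

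We have not shown that $t_*$ is the nearest Borel singularity, which would make the limit superior in Eq. (1) equal to $t_*^{-3}$. The theorem concerns the bulk series of the BGK model in a pipe. Error estimates relative to a flow with walls, and the corresponding statements for the channel and for the Boltzmann operator, are not addressed here.

## References

1. M. Tij, A. Santos, J. Stat. Phys. 76 (1994) 1399.
2. M. Malek Mansour, F. Baras, A. L. Garcia, Physica A 240 (1997) 255.
3. K. Aoki, S. Takata, T. Nakanishi, Phys. Rev. E 65 (2002) 026315.
4. M. Tij, A. Santos, Physica A 289 (2001) 336; arXiv:cond-mat/0006063.
5. M. Sabbane, M. Tij, A. Santos, Physica A 327 (2003) 264.
6. R. Rongali, M. Alam, Phys. Rev. E 98 (2018) 012115.
7. A. Santos, J. J. Brey, J. W. Dufty, Phys. Rev. Lett. 56 (1986) 1571.
8. J. J. Brey, A. Santos, J. W. Dufty, Phys. Rev. A 36 (1987) 2842.
9. A. Santos, J. J. Brey, C. S. Kim, J. W. Dufty, Phys. Rev. A 39 (1989) 320.
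10. M. Kooshkbaghi, Borel summability of the spatial gradient expansion in linear kinetic theory, arXiv:2603.24611.
11. M. Nagumo, Japan. J. Math. 18 (1942) 41; W. Walter, Amer. Math. Monthly 92 (1985) 115.
12. O. Costin, arXiv:math/0608408; O. Costin, S. Tanveer, arXiv:math/0608290.
13. Z. Luo, H. Chen, C. Zhang, Exponential type Nagumo norms and summability of formal solutions of singular partial differential equations, arXiv:1102.1158.
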